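\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{formula}{Formula}
\newtheorem{definition}{Definition}

\begin{document}

\title{The ideal Thurston-Andreev theorem and quadratic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of Leibon's generalization of the convex ideal Thurston-Andreev theorem to compact surfaces with $\chi(M)<0$, the main result of \cite{Le} and, for closed surfaces, of \cite{Le2}. The theorem, stated in section \ref{thm}, characterizes the angles at which the circumscribing circles of a hyperbolic Delaunay triangulation meet, and says that these angles determine the triangulation. We rewrite the problem with one unknown $r_t>0$ and one equation
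\[ r_t^2+c_1c_2+c_2c_3+c_3c_1=1 \]
for each triangle $t$. Here each $c_i$ is a nondecreasing affine function of the ratio of $r_t$ to a neighboring unknown. Uniqueness follows by looking where the ratio of two solutions is largest, and existence by minimizing $\sum r_t$ with ``$=$'' relaxed to ``$\ge$''. From hyperbolic geometry we need only that a triangle can be built from its angles, and the law of cosines.

Leibon's proof maximizes the volume of a union of ideal prisms over a polytope, which a separate combinatorial argument shows to be nonempty. The Euclidean theorem goes back to Bowditch \cite{Bd} and Rivin \cite{Ri}. Later hyperbolic proofs, which also allow polygonal faces, glue kites together and solve for the radii of the circles. Bobenko and Springborn \cite{BS} use a dilogarithmic functional and network flows, Guo \cite{Gu} uses the continuity method, and Ge, Hua and Zhou \cite{GHZ} use a Ricci flow. Guo's is the shortest proof known to us, and we compare it with ours in section \ref{compare}.

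What we believe to be new is the use of the equation above, in which the edges contribute Euclidean, scale invariant terms and the curvature contributes only $r_t^2$. The other ingredients are borrowed. The equation comes from the classical tangent law (see \cite[Lemma 2.2]{Lu}). Maximizing a ratio of radii is a standard device for Euclidean patterns (see \cite{He}). Minimizing over supersolutions is Perron's method, applied to circle packings by Beardon and Stephenson \cite{BeS} and Bowers \cite{Bw}. Li, Hu, Qi and Sun \cite{LHQS} recently applied it to spherical ideal patterns, with unknowns analogous to our $1/r_t$, and remarked that it can be used in the hyperbolic case too. The idea of examining the set of vanishing radii is Thurston's \cite{Th}.

Section \ref{notation} sets up the notation, proves that the conditions of the theorem are necessary, and states it. Section \ref{local} derives the equations and section \ref{global} solves them. The last section contains consequences and comments.

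\section{Statements and Notation}\label{notation}

\subsection{Triangular Decompositions}

Let $M$ be a compact surface with $\chi(M)<0$, possibly with boundary and not necessarily orientable. Fix a triangular decomposition of $M$, that is, a cell decomposition whose lift to the universal cover is a triangulation. Write $F$, $E$ and $\partial E$ for its sets of triangles, edges and boundary edges.

We regard $M$ as glued from disjoint triangles, each with three \emph{sides}, and write $t(s)$ for the triangle having the side $s$. A boundary edge carries one side. An interior edge carries two sides $s$ and $\bar s$, and $t(s)=t(\bar s)$ is allowed. For $S\subset F$, a sum over $e\in S$ runs over the edges of the triangles in $S$, each taken once. For a vertex $v$, a sum over $e\in v$ runs over the edges at $v$, with loops taken twice. Indices $i,j,k$ always satisfy $\{i,j,k\}=\{1,2,3\}$.

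\begin{definition}
An \emph{angle assignment} gives each triangle three positive angles with sum less than $\pi$, and so makes it a hyperbolic triangle, unique up to isometry. The assignment is \emph{consistent} if the two sides on each interior edge have equal length. It is an \emph{angle system} if the angles total $2\pi$ at each interior vertex and $\pi$ at each boundary vertex. A consistent angle system is called \emph{uniform}.
\end{definition}

Thus a uniform angle system amounts to a hyperbolic structure on $M$, with geodesic boundary, in which the decomposition is geodesic.

\subsection{Ideal Disk Patterns}

Suppose a triangle has the angle $A_i$ opposite its $i$th side. Following \cite{Le}, attach to that side the number
\[ \psi_i=\frac{A_j+A_k-A_i}{2},\qquad\text{so that}\qquad A_i=\psi_j+\psi_k . \]
The sum $\sigma=\psi_1+\psi_2+\psi_3$ is half the angle sum, and a hyperbolic triangle satisfies
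\begin{equation}\label{range}
|\psi_i|<\sigma<\frac{\pi}{2}.
\end{equation}

\begin{definition}
A \emph{splitting} of $p\in\mathbb R^E$ is a choice of a real number $\psi_s$ for each side $s$ such that $p_e=\psi_s+\psi_{\bar s}$ on interior edges and $p_e=\psi_s$ on boundary edges. For an angle assignment $x$, let $\Psi(x)$ be the vector split by the numbers $\psi_s$ of $x$. Call $p$ an \emph{ideal disk pattern} if $p=\Psi(u)$ for a uniform $u$.
\end{definition}

Put $\theta_e=\pi-p_e$ on interior edges and $\theta_e=\frac\pi2-p_e$ on boundary edges. To explain the terminology, draw a triangle in the Poincar\'e disk along with the circle through its vertices, and let $\beta_i$ be the angle of the lune cut off by the $i$th side. At the vertices we read off $A_i+\beta_j+\beta_k=\pi$, whence $\beta_i=\frac\pi2-\psi_i$. So in an ideal disk pattern the two circles at an interior edge meet at the angle $\theta_e$.

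\subsection{The Thurston-Andreev Type Theorem}\label{thm}

Let $x$ be an angle assignment and $p=\Psi(x)$. Each angle is the sum of the $\psi_s$ on the two sides enclosing it, so the total angle at $v$ is $\sum_{e\in v}p_e$. Hence $x$ is an angle system exactly when
\[
\sum_{e\in v}p_e=
\begin{cases}2\pi&\text{at each interior vertex }v,\\ \pi&\text{at each boundary vertex }v.\end{cases}
\tag{$n_1$}
\]

The second condition comes from a count which also appears in \cite{Le}. For $S\subset F$, let $O(S)$ be the set of sides $s$ on interior edges with $t(s)\notin S$ and $t(\bar s)\in S$. Given a splitting, let $\sigma_t$ be the sum of $\psi_s$ over the sides of $t$.

\begin{formula}\label{count}
For every splitting of $p$ and every $S\subset F$,
\[
\sum_{e\in S}\theta_e-\pi|S|
=\sum_{t\in S}\Big(\frac\pi2-\sigma_t\Big)+\sum_{s\in O(S)}\Big(\frac\pi2-\psi_s\Big).
\]
\end{formula}

\begin{proof}
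Each $\theta_e$ is the sum of $\frac\pi2-\psi_s$ over the sides on $e$. The sides on the edges of $S$ are those in $O(S)$ together with the three sides of each $t\in S$, and these three contribute $\frac{3\pi}2-\sigma_t$.
\end{proof}

For the splitting given by $x$, all terms on the right are positive by (\ref{range}). Therefore
\[
\sum_{e\in S}\theta_e>\pi|S|\qquad\text{for every nonempty }S\subset F. \tag{$n_2$}
\]

Call $p$ \emph{Delaunay} if $p\in(0,\pi)^{E-\partial E}\times(0,\frac\pi2)^{\partial E}$.

\begin{theorem}[Leibon]\label{main}
A Delaunay $p$ is an ideal disk pattern if and only if it satisfies $(n_1)$ and $(n_2)$. In that case there is only one uniform angle system $u$ with $\Psi(u)=p$.
\end{theorem}

We have just proved necessity, and seen that under $(n_1)$ every angle assignment with $\Psi(x)=p$ is an angle system. So fix a Delaunay $p$ satisfying $(n_2)$. It remains to show that exactly one consistent angle assignment has $\Psi(x)=p$.

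\section{The Local Argument}\label{local}

For $c\in\mathbb R^3$ let
\[
Q(c)=c_1c_2+c_2c_3+c_3c_1,\qquad
K=\{c\mid c_1+c_2>0,\ c_2+c_3>0,\ c_3+c_1>0\}.
\]
A single triangle is described by the following form of the tangent law, proved in section \ref{trig}.

\begin{lemma}\label{triangle}
Let $\psi_1,\psi_2,\psi_3\in(-\frac\pi2,\frac\pi2)$ and $c_i=\tan\psi_i$. The numbers $A_i=\psi_j+\psi_k$ are the angles of a hyperbolic triangle if and only if $c\in K$ and $Q(c)<1$. The length $l_i$ of the side opposite $A_i$ then satisfies
\[ \tanh\frac{l_i}{2}=\sqrt{1-Q(c)}\,\cos\psi_i . \]
\end{lemma}

Our unknowns will be the factors $\sqrt{1-Q(c)}$. For $r\in(0,\infty)^F$ and a side $s$ on the edge $e$, define
\[
c_s(r)=
\begin{cases}
\dfrac{r_{t(s)}/r_{t(\bar s)}-\cos p_e}{\sin p_e}& e\notin\partial E,\\[2ex]
\tan p_e& e\in\partial E,
\end{cases}
\]
and let $c^t(r)\in\mathbb R^3$ list these numbers for the three sides of $t$.

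\begin{lemma}\label{edge}
For each $r\in(0,\infty)^F$, exactly one splitting of $p$ has values in $(-\frac\pi2,\frac\pi2)$ and satisfies
\begin{equation}\label{match}
r_{t(s)}\cos\psi_s=r_{t(\bar s)}\cos\psi_{\bar s}
\end{equation}
on all interior edges. It is given by $\psi_s=\arctan c_s(r)$.
\end{lemma}

\begin{proof}
On a boundary edge $\psi_s=p_e$. On an interior edge, substituting $\psi_{\bar s}=p_e-\psi_s$ turns (\ref{match}) into $r_{t(s)}/r_{t(\bar s)}=\cos p_e+\sin p_e\tan\psi_s$, whose only solution in $(-\frac\pi2,\frac\pi2)$ is $\arctan c_s(r)$. The resulting $\psi_{\bar s}$ lies in $(-\frac\pi2,\frac{3\pi}2)$ and has positive cosine by (\ref{match}), so it too lies in $(-\frac\pi2,\frac\pi2)$. By symmetry it equals $\arctan c_{\bar s}(r)$.
\end{proof}

\begin{definition}
Call $r\in(0,\infty)^F$ a \emph{supersolution} if for every $t\in F$
\begin{equation}\label{super}
c^t(r)\in K\qquad\text{and}\qquad r_t^2+Q(c^t(r))\ge1 .
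\end{equation}
Call it a \emph{solution} if in addition equality holds for every $t$.
\end{definition}

\begin{proposition}\label{reduce}
The consistent angle assignments $x$ with $\Psi(x)=p$ correspond bijectively to the solutions.
\end{proposition}

\begin{proof}
Given $x$, let $r_t$ be the factor $\sqrt{1-Q(c)}$ of the triangle $t$ in lemma \ref{triangle}, which applies by (\ref{range}). Consistency is then precisely (\ref{match}), so $\psi_s=\arctan c_s(r)$ by lemma \ref{edge}. Hence $r$ is a solution, and it determines $x$.

Conversely, given a solution $r$, take the splitting of lemma \ref{edge}. By lemma \ref{triangle} it comes from an angle assignment whose factors are the $r_t$, and by (\ref{match}) this assignment is consistent.
\end{proof}

\subsection{Trigonometry: Proof of Lemma \ref{triangle}}\label{trig}

With $\sigma=\psi_1+\psi_2+\psi_3$, the addition formula for the cosine reads
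\begin{equation}\label{cos}
\cos\sigma=(1-Q(c))\cos\psi_1\cos\psi_2\cos\psi_3 .
\end{equation}
As the tangent is odd and increasing, the $A_i$ are all positive exactly when $c\in K$. In that case $0<\sigma<\frac{3\pi}2$, so their sum $2\sigma$ is less than $\pi$ exactly when $\cos\sigma>0$, that is, when $Q(c)<1$. The law of cosines $\cosh l_i\,\sin A_j\sin A_k=\cos A_i+\cos A_j\cos A_k$ and (\ref{cos}) then give
\begin{align*}
\tanh^2\frac{l_i}2=\frac{\cosh l_i-1}{\cosh l_i+1}
&=\frac{\cos A_i+\cos(A_j+A_k)}{\cos A_i+\cos(A_j-A_k)}\\
&=\frac{\cos\sigma\cos\psi_i}{\cos\psi_j\cos\psi_k}=(1-Q(c))\cos^2\psi_i ,
\end{align*}
and we take square roots. \qed

\section{The Global Argument}\label{global}

We must show that there is exactly one solution. Both uniqueness and existence rest on one comparison.

\begin{lemma}\label{comp}
Let $r$ be a supersolution, let $r'\in(0,\infty)^F$, and let $t$ be a triangle at which $r'_t/r_t$ is largest. Then $c^t(r')\in K$ and $Q(c^t(r'))\ge Q(c^t(r))$.
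\end{lemma}

\begin{proof}
For every triangle $w$ we have $r'_t/r'_w\ge r_t/r_w$. Since $\sin p_e>0$, it follows that $c^t(r')=c+h$, where $c=c^t(r)\in K$ and all $h_i\ge0$. So $c+h\in K$ and
\[ Q(c+h)-Q(c)=\sum_i h_i(c_j+c_k)+Q(h)\ge0. \qedhere \]
\end{proof}

\begin{proposition}\label{unique}
There is at most one solution.
\end{proposition}

\begin{proof}
Suppose $r\ne r'$ are solutions. Exchanging them if necessary, the largest ratio $r'_t/r_t$ exceeds $1$. At this $t$, lemma \ref{comp} gives the contradiction
\[ 1=(r'_t)^2+Q(c^t(r'))>r_t^2+Q(c^t(r))=1. \qedhere \]
\end{proof}

If $r=(b,\dots,b)$, then each $c_s(r)$ is $\tan(p_e/2)$ or, on the boundary, $\tan p_e$. These numbers are positive and do not depend on $b$. So we may fix $b\in(0,1)$ close enough to $1$ that $(b,\dots,b)$ is a supersolution. Let $X$ be the set of supersolutions in $(0,b]^F$. Condition $(n_2)$ enters only through the next lemma, proved in section \ref{bound}.

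\begin{lemma}\label{compact}
$X$ is compact.
\end{lemma}

\begin{proposition}\label{exist}
There is a solution.
\end{proposition}

\begin{proof}
Let $r$ minimize $\sum_t r_t$ on the nonempty compact set $X$, and suppose the inequality in (\ref{super}) is strict at some $t_0$. Form $r'$ by decreasing $r_{t_0}$ slightly. By continuity $r'$ satisfies (\ref{super}) at $t_0$. At every other $t$ the ratio $r'_t/r_t=1$ is largest, so $r'$ satisfies (\ref{super}) there by lemma \ref{comp}. Thus $r'\in X$, contrary to minimality.
\end{proof}

Propositions \ref{reduce}, \ref{unique} and \ref{exist} prove theorem \ref{main}.

\subsection{Compactness: Proof of Lemma \ref{compact}}\label{bound}

Let a sequence $r^n\in X$ converge to $r\in[0,b]^F$. We need to show that $r\in X$.

Suppose that $S=\{t\mid r_t=0\}$ is nonempty, and consider the splittings $\psi^n_s=\arctan c_s(r^n)$ of lemma \ref{edge}. We have $\sigma^n_t>0$ because $c^t(r^n)\in K$, and $\cos\sigma^n_t\le(r^n_t)^2$ by (\ref{super}) and (\ref{cos}). Hence
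\[ \frac\pi2-\sigma^n_t\le\arcsin\big((r^n_t)^2\big)\longrightarrow0\qquad\text{for }t\in S. \]
For $s\in O(S)$ the ratio $r^n_{t(s)}/r^n_{t(\bar s)}$ tends to infinity, so $\frac\pi2-\psi^n_s\to0$. Letting $n\to\infty$ in formula \ref{count} gives $\sum_{e\in S}\theta_e\le\pi|S|$, which contradicts $(n_2)$.

So $r\in(0,b]^F$. By continuity each $c=c^t(r)$ satisfies $Q(c)\ge1-r_t^2>0$ and $c_j+c_k\ge0$. If $c_j+c_k$ were zero, we would have $Q(c)=-c_j^2\le0$. Hence $c\in K$, and $r\in X$. \qed

\section{Generalizations and Comments}

\subsection{Corners and Cones}

Sections \ref{local} and \ref{global} use neither $(n_1)$ nor the topology of $M$. So on any compact surface, a Delaunay $p$ comes from a consistent angle assignment if and only if it satisfies $(n_2)$, and the assignment is unique. The resulting hyperbolic surface has cone or corner angle $\sum_{e\in v}p_e$ at $v$.

\subsection{Triangulation Production}

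Two angle systems are conformally equivalent in the sense of \cite{Le} when they have the same image under $\Psi$. Since that image always satisfies $(n_1)$ and $(n_2)$, the non-linear step of Leibon's proof \cite[Corollary 2]{Le} now follows from theorem \ref{main}.

\begin{corollary}
An angle system $x$ with $\Psi(x)$ Delaunay is conformally equivalent to exactly one uniform angle system.
\end{corollary}

The triangulation can be computed in the manner of Thurston's algorithm \cite{Th}. Start at $(b,\dots,b)$, visit the triangles cyclically, and at each visit replace $r_t$ by the least value that keeps $r$ in $X$. The proof of proposition \ref{exist} shows that equality then holds in (\ref{super}) at $t$, so the new value is a root of an explicit quadratic polynomial. The iterates decrease within the compact set $X$, and each equation holds infinitely often. They therefore converge to the solution.

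\subsection{Comparison with the Proofs by Kites}\label{compare}

If a triangle is inscribed in a hyperbolic circle of radius $R$, then $\tanh(l_i/2)=\tanh R\,\cos\psi_i$, so our unknown is $\tanh R$. The proofs by kites require the angles at each center to total $2\pi$. Those angles depend on both radii of a kite and not only on their ratio. Accordingly, Guo \cite[section 3]{Gu} first establishes two monotonicity properties and four limits for a hyperbolic kite. He then proves injectivity by summing over a set of faces, uses the openness of an injective map, and excludes degeneration both at zero and at infinity. Perron's method applied to kites would avoid the openness step, but would still rest on their monotonicity and limits.

In our equations the two monotonicity properties are replaced by the expansion of $Q(c+h)$, uniqueness is decided at a single triangle, and large radii need no estimate. A boundary edge is simply a constant $c_s$.

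One further step disappears. The vertices of a hyperbolic triangle may lie on a horocycle or an equidistant curve, and then the triangle has no center. To obtain the uniqueness in theorem \ref{main} from kites, one must first rule this out for Delaunay triangulations. Lemma \ref{triangle} and proposition \ref{unique} apply to all triangles, including those with $r_t\ge1$.

\subsection{A Natural Question}

Leibon's auxiliary production theorem \cite[Theorem 1]{Le} also covers some non-Delaunay data, and gives uniqueness for all data. His final section also describes extensions to cusps and to $p_e=0$. These statements lie outside theorem \ref{main}, and we have not reproved them. The formula for $c_s$ still makes sense for $-\pi<p_e<0$, but it then decreases with the ratio and the proof of lemma \ref{comp} fails. Can uniqueness in this range also be read off from the quadratic equations?

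\end{document}
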